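# A short proof of the classification of projective modules of 0-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen, Su and Yang constructed and classified the indecomposable projective modules of the 0-Schur algebra $S_0(n,r)$, and decomposed its regular module. We give a short proof that starts from the definition of the algebra. We view each basis element as a closed subset of $\mathrm{GL}_r$ and sort these subsets by their right stabilisers. One explicit unitriangular map then decomposes the regular module. The same triangularity shows that the summands are indecomposable and tells them apart. The classification also holds over $\mathbb Z$.

## 1. Introduction

### 1.1. The theorem

Fix $n,r\ge1$. Let $R$ be a non-zero commutative ring with no idempotents other than $0$ and $1$, such as $\mathbb Z$ or a field. Modules are finitely generated left modules.

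Let $V=K^r$, with $K$ an algebraically closed field, and let $G=\mathrm{GL}(V)$. Let $\Lambda$ be the set of $n$-tuples of non-negative integers with sum $r$. For $\lambda\in\Lambda$, let $\mathcal F_\lambda$ be the variety of flags $0=V_0\subseteq\dots\subseteq V_n=V$ with $\dim V_i/V_{i-1}=\lambda_i$. A $G$-orbit of pairs of flags is determined by its matrix $A=(a_{ij})$, where
$$a_{ij}=\dim\,(V_i\cap V'_j)/(V_{i-1}\cap V'_j+V_i\cap V'_{j-1}).$$

We use the definition of the 0-Schur algebra given in [JS] and used in [JSY]. The algebra $S=S_0(n,r)$ is the free $R$-module on the $G$-orbits in all the varieties $\mathcal F_\lambda\times\mathcal F_\mu$. The product of orbits $e\subseteq\mathcal F_\lambda\times\mathcal F_\mu$ and $e'\subseteq\mathcal F_{\mu'}\times\mathcal F_\nu$ is zero if $\mu\ne\mu'$. Otherwise it is the unique open orbit in
$$e\circ e'=\{(f,f''): (f,f')\in e\text{ and }(f',f'')\in e'\text{ for some }f'\}.$$
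The diagonal orbits $k_\lambda\subseteq\mathcal F_\lambda\times\mathcal F_\lambda$ are orthogonal idempotents with sum $1$.

A *decomposition* of $n$ is a sequence $m=(m_1,\dots,m_s)$ of positive integers with sum $n$. It cuts $\{1,\dots,n\}$ into consecutive intervals, and so cuts $\lambda$ into pieces $\lambda^1,\dots,\lambda^s$. Let $r_1,\dots,r_s$ be the sums of these pieces. We use the following notation from [JSY].

- $c(\lambda,m)\in\Lambda$ consists of the non-zero $r_v$, in order, followed by zeros.
- $o_{\lambda,m}$ is the orbit whose matrix is the direct sum of the matrices of the open orbits in $\mathcal F_{\lambda^v}\times\mathcal F_{\lambda^v}$, for $v=1,\dots,s$.
- $m$ is *maximal for $\lambda$* if no proper refinement of $m$ gives the same orbit $o_{\lambda,m}$.
- $\lambda\sim\mu$ means that $\lambda$ and $\mu$ agree once their zero entries are deleted.

Finally, put
$$N_\lambda=\sum_{o_{\lambda,m}\ne k_\lambda}S\,o_{\lambda,m},\qquad P_\lambda=Sk_\lambda/N_\lambda .$$

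**Theorem** (Jensen–Su–Yang). *Let $\lambda,\mu\in\Lambda$.*

**(a)** *$P_\lambda$ is projective, and*
$$Sk_\lambda\cong\bigoplus_{m\text{ maximal for }\lambda}P_{c(\lambda,m)}.$$
*Summing over $\lambda$ gives a decomposition of $S$.*

**(b)** *$P_\lambda$ is indecomposable.*

**(c)** *$P_\lambda\cong P_\mu$ if and only if $\lambda\sim\mu$.*

**(d)** *If $R$ is a field, every indecomposable projective $S$-module is isomorphic to some $P_\lambda$.*

This combines Theorems 5.1, 5.6 and 5.8, Proposition 5.5 and Corollary 5.9 of [JSY].

### 1.2. Earlier work

The proof in [JSY] first classifies the idempotent orbits. This is a case analysis that uses the multiplication rules for the generators of $S$ and the degeneration criterion of Du and Parshall [DP]. It then computes intersections of the modules $So_{\lambda,m}$, and splits their sums by an induction that uses the self-injectivity of $S$. Indecomposability, the isomorphisms between the modules, and the decomposition each take a further argument. I know of no shorter proof of the full theorem in the literature. The recent paper of Jung and Oh [JO] quotes the classification from [JSY] and builds on it.

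Two other bodies of work give related results.

*The 0-Hecke algebra.* Norton [N] classified its projective modules, and Donkin [Do] showed that it is Morita equivalent to $S_0(n,r)$ for $n\ge r$; see also [DY]. Over $\mathbb C$, Jung and Oh [JO] identify the $P_\lambda$ with the images of Norton's modules under a tensor functor. A proof along these lines needs Norton's theorem, the transfer to $S$, and the identification of the resulting modules.

*Finite monoids.* Denton, Hivert, Schilling and Thiéry [DHST] describe the projective modules of a $\mathcal J$-trivial monoid by quotients similar to $P_\lambda$. They compute the radical, apply Möbius inversion in the semisimple quotient, and lift idempotents. Margolis and Steinberg [MS1, MS2] avoid primitive idempotents and treat larger classes of monoids, working through the radical and the simple modules. To apply such a theory to $S$, one must also check its hypotheses and find the idempotent orbits.

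### 1.3. What is new

The contribution of this paper is the proof. Part (a) comes from one explicit isomorphism, formula (2) below. Parts (b) and (c) come from one computation, Lemma 3. Both rest on the observation that $XY\subseteq X$ forces $Y$ to stabilise $X$, for an irreducible closed subset $X$ of $G$.

We use only textbook facts about $\mathrm{GL}_r$ and, for (d), the Krull–Schmidt theorem. We need no generators of $S$, degeneration criterion, self-injectivity, radical, simple modules or lifting of idempotents. We use no theorem on representations of Hecke algebras or monoids. The classification of idempotent orbits is not needed either, and becomes a two-line corollary.

Section 2 translates the definitions and Section 3 proves the theorem. Section 4, which the proof does not use, extends (d) to principal ideal domains and recovers the other principal results of [JSY], including their bases.

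Several ingredients have precedents. The model of the 0-Hecke monoid by products of closed double cosets is classical; compare [RS], and [MzS] for the version with Bruhat intervals. Our right stabiliser plays the role of a right descent set, or of the idempotent $\operatorname{rfix}$ of [DHST]. Unitriangular sums similar to (2) are used by Solomon [So] for semilattices, by Steinberg [Stb] for inverse semigroups, and by Stein [St] for a wider class of semigroups.

## 2. Orbits as subsets of $G$

Let $B\subseteq G$ be the upper triangular group. We use three standard facts [H, §§28.3, 29.3, 21.2].

**(F1)** $G$ is the union of the double cosets $BwB$, where $w$ runs over the permutation matrices.

**(F2)** The subgroups of $G$ containing $B$ are exactly the block upper triangular groups. We call them *parabolics*. They are closed and irreducible.

**(F3)** Every non-empty closed set $X\subseteq G$ with $BXB=X$ contains $1$. This is Borel's fixed point theorem applied to $X/B$, since the standard flag is the only complete flag fixed by $B$.

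A *Schubert set* is an irreducible closed set $X\subseteq G$ with $BXB=X$. By (F1) there are finitely many. They have the associative product
$$X*Y=\overline{XY}.$$
The right stabiliser
$$\rho(X)=\{g\in G:Xg=X\}$$
is a subgroup containing $B$, so it is a parabolic. Every parabolic $Q$ is a Schubert set, and $\rho(Q)=Q$.

**Lemma 1.** *For Schubert sets $X$ and $Y$ we have $X*Y\supseteq X$, with equality if and only if $Y\subseteq\rho(X)$.*

*Proof.* The inclusion holds because $1\in Y$. Equality means that $Xy\subseteq X$ for all $y\in Y$. This is equivalent to $Xy=X$, because $Xy$ and $X$ are irreducible closed sets of the same dimension. ∎

Let $f_\lambda\in\mathcal F_\lambda$ be the flag fixed by $B$, and let $G_\lambda$ be its stabiliser. This is the parabolic whose block sizes are the non-zero entries of $\lambda$. Thus $G_\lambda=G_\mu$ if and only if $\lambda\sim\mu$.

**Lemma 2.** *(i) The orbits in $\mathcal F_\lambda\times\mathcal F_\mu$ correspond bijectively to the Schubert sets $X$ with $G_\lambda XG_\mu=X$. Writing $(\lambda,X,\mu)$ for the orbit corresponding to $X$, we have*
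$$(\lambda,X,\mu)(\mu,Y,\nu)=(\lambda,X*Y,\nu).\tag{1}$$

*(ii) We have $k_\lambda=(\lambda,G_\lambda,\lambda)$ and $o_{\lambda,m}=(\lambda,G_{c(\lambda,m)},\lambda)$. The map $m\mapsto G_{c(\lambda,m)}$ is a bijection from the decompositions maximal for $\lambda$ to the parabolics containing $G_\lambda$.*

*Proof.* (i) For a $G$-stable set $E\subseteq\mathcal F_\lambda\times\mathcal F_\mu$, put $D(E)=\{g:(f_\lambda,gf_\mu)\in E\}$. Then
$$(gf_\lambda,hf_\mu)\in E\iff g^{-1}h\in D(E).$$
Hence $D$ is a bijection from orbits to $(G_\lambda,G_\mu)$-double cosets, and $D(e\circ e')=D(e)D(e')$.

Assign to the orbit $e$ the set $X=\overline{D(e)}$. A double coset is an orbit of the connected group $G_\lambda\times G_\mu$, so it is irreducible and open in its closure. Thus $X$ is a Schubert set and determines $e$. Conversely, a Schubert set with $G_\lambda XG_\mu=X$ is a finite union of double cosets. Being irreducible, it is the closure of one of them.

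Since $ee'$ is open in $e\circ e'$, the set $D(ee')$ is open in the irreducible set $D(e)D(e')$, and hence dense in it. Taking closures gives (1).

(ii) Clearly $D(k_\lambda)=G_\lambda$. Let $Q=G_{c(\lambda,m)}$, and let $L=\prod_v\mathrm{GL}_{r_v}$ be its block diagonal subgroup. For $g=(g_v)\in L$, the matrix of $(f_\lambda,gf_\lambda)$ is the direct sum of the matrices of the pairs $(f_{\lambda^v},g_vf_{\lambda^v})$. So the double coset $D(o_{\lambda,m})$ contains a dense subset of $L$. Since $G_\lambda\subseteq Q$, this double coset lies in $Q$. Its closure contains $LB=Q$, and therefore equals $Q$.

Identify $m$ with its set of cut points $C\subseteq\{1,\dots,n-1\}$, so that refining $m$ enlarges $C$. Then $Q$ is the common stabiliser of the members $V_i$, $i\in C$, of $f_\lambda$. Every parabolic $Q\supseteq G_\lambda$ arises in this way. Among the sets $C$ that give $Q$ there is a largest, namely $\{i:1\le i<n,\ QV_i=V_i\}$. This proves the bijection. ∎

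## 3. Proof of the theorem

### The modules

Let $M$ be the free $R$-module on the pairs $(\nu,X)$, where $\nu\in\Lambda$ and $X$ is a Schubert set with $G_\nu X=X$. By (1), it is an $S$-module under
$$(\kappa,Y,\nu')\cdot(\nu,X)=\delta_{\nu'\nu}\,(\kappa,Y*X).$$
For a parabolic $Q$, the pairs with $XQ=X$, that is, with $\rho(X)\supseteq Q$, span a submodule $M_Q$. Put
$$P_Q=M_Q\Big/\sum_{H\supsetneq Q}M_H ,$$
where $H$ runs over parabolics, and write $[\nu,X]_Q$ for the image of $(\nu,X)\in M_Q$. Since $\rho(X)$ is itself a parabolic, this image is zero when $\rho(X)\ne Q$. The images with $\rho(X)=Q$ form a basis of $P_Q$.

Dropping the last entry of each triple identifies $Sk_\lambda$ with $M_{G_\lambda}$. For $Q\supseteq G_\lambda$, it identifies $S\cdot(\lambda,Q,\lambda)$ with $M_Q$. So by Lemma 2(ii),
$$P_\lambda=P_{G_\lambda}.$$
This module is non-zero, since its generator $p_\lambda=[\lambda,G_\lambda]_{G_\lambda}$ is a basis vector.

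### Proof of (a)

For a parabolic $Q$, define
$$\Phi:M_Q\longrightarrow\bigoplus_{H\supseteq Q}P_H,\qquad \Phi(\nu,X)=\sum_{H\supseteq Q}[\nu,X*H]_H.\tag{2}$$
This map is $S$-linear because $*$ is associative. The target has the basis $[\nu,X]_{\rho(X)}$, indexed by the same pairs $(\nu,X)$ as the basis of $M_Q$. By Lemma 1, the terms of $\Phi(\nu,X)$ are of three kinds.

- If $H=\rho(X)$, the term is $[\nu,X]_{\rho(X)}$.
- If $H\subsetneq\rho(X)$, the term is $[\nu,X]_H=0$.
- If $H\not\subseteq\rho(X)$, the term is zero or a basis vector whose Schubert set $X*H$ strictly contains $X$.

So the matrix of $\Phi$ is unitriangular with respect to inclusion, and $\Phi$ is an isomorphism.

Take $Q=G_\lambda$. By Lemma 2(ii), $\Phi$ is the decomposition in (a). In particular $P_\lambda$ is a summand of $Sk_\lambda$, so it is projective. ∎

### Proof of (b), (c) and (d)

Call a linear map *raising* if it sends each basis vector, with Schubert set $X$ say, to a combination of basis vectors whose Schubert sets strictly contain $X$. A composite of raising maps is raising. A raising endomorphism is nilpotent, as there are finitely many Schubert sets.

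**Lemma 3.** *Let $\varphi:P_\lambda\to P_\mu$ be a homomorphism. If $G_\lambda\ne G_\mu$, then $\varphi$ is raising. If $G_\lambda=G_\mu$, then $\varphi$ is a scalar plus a raising map.*

*Proof.* Put $Q=G_\lambda$ and $H=G_\mu$. Since $k_\lambda p_\lambda=p_\lambda$, we can write $\varphi(p_\lambda)=\sum_Yc_Y[\lambda,Y]_H$, where $QY=Y$ and $\rho(Y)=H$. A basis vector $[\nu,X]_Q$ of $P_\lambda$ equals $(\nu,X,\lambda)\,p_\lambda$, so
$$\varphi\big([\nu,X]_Q\big)=\sum_Yc_Y\,[\nu,X*Y]_H .$$
By Lemma 1, $X*Y\supsetneq X$ unless $Y\subseteq\rho(X)=Q$. In that case $Y=QY=Q$, so $H=\rho(Y)=Q$, and the term is $c_Q[\nu,X]_Q$. ∎

**(b)** Let $\varphi$ be an idempotent endomorphism of $P_\lambda$. Write $\varphi=c+\eta$ with $c\in R$ and $\eta$ raising. Comparing diagonal entries gives $c^2=c$, so $c$ is $0$ or $1$. Hence one of the idempotents $\varphi$ and $1-\varphi$ is nilpotent, and therefore zero.

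**(c)** If $\lambda\sim\mu$, then $P_\lambda=P_{G_\lambda}=P_{G_\mu}=P_\mu$. Otherwise every composite $P_\lambda\to P_\mu\to P_\lambda$ is raising, so it is not the identity.

**(d)** By (a) and (b), $S$ is a direct sum of indecomposable modules of the form $P_\lambda$. The Krull–Schmidt theorem gives the claim. ∎

This completes the proof of the theorem.

**Example.** Let $n=r=3$ and $\lambda=(1,1,1)$. Let $s,t$ be the simple transpositions and $w_0=sts$. Write $w$ for the basis vector indexed by $(\lambda,\overline{BwB})$ on either side of (2), with $Q=B$. Then
$$\Phi(1)=1+s+t+w_0,\quad \Phi(s)=s+st+w_0,\quad \Phi(st)=st+w_0,\quad \Phi(w_0)=w_0,$$
and likewise with $s$ and $t$ exchanged. Hence $\Phi^{-1}(p_\lambda)=1-s-t+st+ts-w_0$. This is the familiar idempotent $(1-s)(1-t)(1-s)$ of the 0-Hecke algebra. The proof never has to compute such inverses.

## 4. Complements

### 4.1. The classification over $\mathbb Z$

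Part (d) is stated in [JSY] only over a field. Lemma 3 removes this restriction.

**Proposition 4.** *If $R$ is a principal ideal domain, every projective $S$-module is a direct sum of modules $P_\lambda$.*

*Proof.* By (a), a projective module is the image of an idempotent endomorphism $\varphi$ of some $\bigoplus_QP_Q\otimes_RR^{d_Q}$, where $Q$ runs over the distinct groups $G_\lambda$. By Lemma 3, $\varphi=\varphi_0+\eta$, where $\eta$ is raising and $\varphi_0=\bigoplus_Q1\otimes E_Q$ for some square matrices $E_Q$ over $R$.

The map $\varphi_0$ does not change Schubert sets, so $\varphi^2=\varphi$ gives $\varphi_0^2=\varphi_0$. The $S$-linear map
$$u=\varphi\varphi_0+(1-\varphi)(1-\varphi_0)$$
is then the identity plus a raising map, so it is invertible. Also $\varphi u=u\varphi_0$. Therefore
$$\operatorname{im}\varphi\cong\operatorname{im}\varphi_0=\bigoplus_QP_Q\otimes_R\operatorname{im}E_Q,$$
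and each $\operatorname{im}E_Q$ is free over $R$. ∎

### 4.2. Idempotent orbits and the modules they generate

**Corollary 5** ([JSY, Proposition 3.3]). *The idempotent orbits are exactly the $o_{\lambda,m}$.*

*Proof.* By Lemma 1, $X*X=X$ if and only if $X\subseteq\rho(X)$. The reverse inclusion always holds, since $1\in X$. So $(\lambda,X,\lambda)$ is idempotent exactly when $X$ is a parabolic, and Lemma 2(ii) applies. ∎

**Corollary 6** ([JSY, Theorem 4.15]). *$So_{\lambda,l}\cong So_{\mu,m}$ if and only if $c(\lambda,l)=c(\mu,m)$.*

*Proof.* The two modules are $M_Q$ and $M_H$, with $Q=G_{c(\lambda,l)}$ and $H=G_{c(\mu,m)}$. The stated condition says that $Q=H$, so it is sufficient. Conversely, suppose $M_Q\cong M_H$, and extend scalars to a residue field of $R$. By (2), (b), (c) and Krull–Schmidt, the same parabolics contain $Q$ and $H$. Hence $Q=H$. ∎

The filtration of [JSY, Theorem 4.10] can also be read off. Suppose $\lambda$ has $d$ non-zero entries. Put $F_0=0$, and for $1\le i\le d$ let $F_i$ be the sum of the $M_Q$ over the parabolics $Q\supseteq G_\lambda$ with exactly $i$ blocks. Then $F_i$ is spanned by the pairs $(\nu,X)\in M_{G_\lambda}$ for which $\rho(X)$ has at most $i$ blocks. So $F_i/F_{i-1}$ is the direct sum of the $P_Q$ over these same $Q$. It is non-zero and projective, so every inclusion in $F_1\subset\dots\subset F_d=Sk_\lambda$ is proper and split.

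### 4.3. Bases of the modules

Section 3 gives bases of $So_{\lambda,m}$ and $P_\lambda$. They are multiplicative: an orbit sends a basis vector to a basis vector or to zero. A standard dimension count (compare [BLM]) describes them by matrices.

**Proposition 7.** *Let the orbit $(\nu,X,\lambda)$ have matrix $A$, and let $Q=G_{c(\lambda,m)}$. Then $\rho(X)\supseteq Q$ if and only if $a_{ij}a_{kl}=0$ whenever $i<k$, $j<l$, and $j,l$ lie in the same interval of $m$.*

*Proof.* By (F1), $X=\overline{G_\nu wG_\lambda}$ for a permutation matrix $w$. Exactly $a_{ij}$ coordinate vectors enter the flag $f_\nu$ at step $i$ and the flag $wf_\lambda$ at step $j$. Each of the groups $G_\nu$ and $wG_\lambda w^{-1}$ is defined in $G$ by the vanishing of certain matrix entries, and
$$\dim X=\dim G_\nu+\dim G_\lambda-\dim(G_\nu\cap wG_\lambda w^{-1}).$$
So the codimension of $X$ in $G$ is the number of entries that vanish on both groups:
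$$\operatorname{codim}X=\sum_{i<k,\ j<l}a_{ij}a_{kl}.\tag{3}$$
The same count for $X*Q=\overline{G_\nu wQ}$ gives the part of this sum in which $j$ and $l$ lie in different intervals. The irreducible closed sets $X\subseteq X*Q$ are equal exactly when their codimensions agree. Now apply Lemma 1. ∎

By (3), the condition says that each block of columns of $A$ is the matrix of an open orbit. This is called *open on columns* in [JSY]. Our bases of $So_{\lambda,m}$ and $P_\lambda$ are therefore the bases $\mathcal B^{\lambda,m}$ and $\mathcal B^\lambda$ of [JSY, Propositions 4.18 and 5.2].

### 4.4. Bases of the homomorphism spaces

Let $\ell(Y)=\{g:gY=Y\}$ be the left stabiliser of $Y$. Inversion in $G$ exchanges left and right, and transposes the matrices of orbits. So $X*Y\supseteq Y$, with equality if and only if $X\subseteq\ell(Y)$. Likewise Proposition 7 holds with $\ell$ and rows in place of $\rho$ and columns.

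For idempotent orbits $o=(\lambda,Q,\lambda)$ and $o'=(\mu,H,\mu)$, formula (1) shows that $\operatorname{Hom}_S(So,So')\cong oSo'$ has as a basis the orbits $(\lambda,Y,\mu)$ with $\ell(Y)\supseteq Q$ and $\rho(Y)\supseteq H$. This is [JSY, Proposition 4.19].

For the modules $P_\lambda$, choose any $S$-linear projection of $Sk_\lambda$ with kernel $N_\lambda$; one exists by (a). It is right multiplication by an idempotent $\varepsilon_\lambda\in k_\lambda Sk_\lambda$, and
$$N_\lambda\varepsilon_\lambda=0,\qquad \varepsilon_\lambda\equiv k_\lambda \pmod{N_\lambda},\qquad S\varepsilon_\lambda\cong P_\lambda .$$

**Proposition 8** ([JSY, Proposition 5.3]). *The elements $\varepsilon_\lambda(\lambda,Y,\mu)\varepsilon_\mu$ with $\ell(Y)=G_\lambda$ and $\rho(Y)=G_\mu$ form a basis of $\operatorname{Hom}_S(P_\lambda,P_\mu)\cong\varepsilon_\lambda S\varepsilon_\mu$.*

*Proof.* Put $b_Y=(\lambda,Y,\mu)\varepsilon_\mu$. The $b_Y$ with $\rho(Y)=G_\mu$ form a basis of $k_\lambda S\varepsilon_\mu\cong k_\lambda P_\mu$, and the other $b_Y$ vanish. Write $\varepsilon_\lambda=\sum_Xc_X(\lambda,X,\lambda)$. For a parabolic $H\supseteq G_\lambda$, put $\chi(H)=\sum_{X\subseteq H}c_X$. The left-handed form of Lemma 1 gives
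$$\varepsilon_\lambda b_Y=\chi(\ell(Y))\,b_Y+\big(\text{a combination of }b_Z\text{ with }Z\supsetneq Y\big).$$
By Lemma 1, $\chi(H)$ is the coefficient of $(\lambda,H,\lambda)$ in $(\lambda,H,\lambda)\varepsilon_\lambda$. It is therefore $1$ for $H=G_\lambda$ and $0$ for $H\supsetneq G_\lambda$.

So the listed elements $\varepsilon_\lambda b_Y$ have distinct leading terms $b_Y$, and are linearly independent. If $\ell(Y)\ne G_\lambda$, then $\varepsilon_\lambda b_Y=\varepsilon_\lambda(\varepsilon_\lambda b_Y)$ is a combination of elements $\varepsilon_\lambda b_Z$ with $Z\supsetneq Y$. By downward induction on $Y$, the listed elements span. ∎

## References

[BLM] A. A. Beilinson, G. Lusztig and R. MacPherson, *A geometric setting for the quantum deformation of $\mathrm{GL}_n$*, Duke Math. J. 61 (1990), 655–677.

[DHST] T. Denton, F. Hivert, A. Schilling and N. M. Thiéry, *On the representation theory of finite $\mathcal J$-trivial monoids*, Sém. Lothar. Combin. 64 (2011), B64d; arXiv:1010.3455.

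[Do] S. Donkin, *The $q$-Schur Algebra*, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

[DP] J. Du and B. Parshall, *Linear quivers and the geometric setting of quantum $\mathrm{GL}_n$*, Indag. Math. (N.S.) 13 (2002), 459–481.

[DY] B. Deng and G. Yang, *On 0-Schur algebras*, J. Pure Appl. Algebra 216 (2012), 1253–1267.

[H] J. E. Humphreys, *Linear Algebraic Groups*, Graduate Texts in Mathematics 21, Springer, 1975.

[JO] W.-S. Jung and Y.-T. Oh, *Representation theory of 0-Schur algebras and related categories*, arXiv:2509.26194.

[JS] B. T. Jensen and X. Su, *A geometric realisation of 0-Schur and 0-Hecke algebras*, J. Pure Appl. Algebra 219 (2015), 277–307.

[JSY] B. T. Jensen, X. Su and G. Yang, *Projective modules of 0-Schur algebras*, J. Algebra 454 (2016). Statement numbers refer to the arXiv version.

[MS1] S. Margolis and B. Steinberg, *Quivers of monoids with basic algebras*, arXiv:1101.0416.

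[MS2] S. Margolis and B. Steinberg, *Projective indecomposable modules and quivers for monoid algebras*, arXiv:1706.05425.

[MzS] V. Mazorchuk and B. Steinberg, *Double Catalan monoids*, arXiv:1105.5313.

[N] P. N. Norton, *0-Hecke algebras*, J. Austral. Math. Soc. Ser. A 27 (1979), 337–357.

[RS] R. W. Richardson and T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990), 389–436.

[So] L. Solomon, *The Burnside algebra of a finite group*, J. Combin. Theory 2 (1967), 603–615.

[St] I. Stein, *Algebras of reduced $E$-Fountain semigroups and the generalized ample identity*, arXiv:2104.02944; part II, arXiv:2209.07112.

[Stb] B. Steinberg, *Möbius functions and semigroup representation theory*, J. Combin. Theory Ser. A 113 (2006), 866–881.
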